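\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}
\numberwithin{equation}{section}

\title{Strong Weil Degree Divisibility from Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(E\) be a strong Weil curve of conductor \(M\), with parametrization
\(\pi_E\) and Manin constant \(c_E\). Jeon and Kwon showed that
\(\deg\pi_E\mid c_E^{\Omega(N/M)}\deg g\) whenever \(M\mid N\) and \(g\) is a
nonconstant morphism over \(\Q\) from \(X_0(N)\) to a curve \(\Q\)-isogenous to
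\(E\). We give a short proof, which needs only one factor \(c_E\). It rests on
the fact that the integral of a pulled-back N\'eron differential has an integer
leading coefficient at the cusp \(\infty\). The argument also yields their
integral basis theorem and applies to intermediate modular curves.
\end{abstract}

\maketitle

\section{Introduction}

Let \(E/\Q\) be a strong Weil curve of conductor \(M\), with newform
\(f_E=\sum a_nq^n\). Thus there is a surjection \(\Phi_E:J_0(M)\to E\) with
connected kernel, and \(\pi_E:X_0(M)\to E\) is its composite with the
Abel--Jacobi map based at \(\infty\). Fix an elliptic curve \(E'\) that is
\(\Q\)-isogenous to \(E\), and a generator \(u\) of the infinite cyclic group
\(\Hom_\Q(E,E')\). For a N\'eron differential \(\omega_{E'}\) of suitable sign,
\[
        (u\circ\pi_E)^*\omega_{E'}=c_{u\circ\pi_E}\,f_E(q)\frac{dq}{q}
\]
with \(c_{u\circ\pi_E}\) a positive integer. For \(u=\mathrm{id}_E\) this integer
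is the Manin constant \(c_E\).

Now take a level \(N=MR\). Each divisor \(r\) of \(R\) gives a degeneracy map
\(\iota_r:X_0(N)\to X_0(M)\), \(\tau\mapsto r\tau\), and hence an \emph{old
homomorphism}
\[
        \Phi_{r,u}=u\circ\Phi_E\circ\iota_{r,*}:J_0(N)\longrightarrow E'.
\]
Jeon and Kwon \cite{JeonKwon} studied whether \(\deg\pi_E\) divides the degree
of every map \(X_0(N)\to E'\), and how far the old homomorphisms are from
generating \(\Hom_\Q(J_0(N),E')\). We give a short proof of their two main
theorems, in the following sharper forms. Here \(\Omega(R)\) is the number of
prime factors of \(R\), counted with multiplicity.

\begin{theorem}\label{thm:main}
Let \(M\mid N\), and let \(g:X_0(N)\to E'\) be a nonconstant morphism over
\(\Q\). Then
\[
        \deg\pi_E\mid c_E\deg g,
\]
and \(\deg\pi_E\mid\deg g\) if \(N=M\). Hence
\(\deg\pi_E\mid c_E^{\Omega(N/M)}\deg g\) in all cases.
\end{theorem}

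The last assertion is \cite[Theorem~1.1]{JeonKwon}. It comes from a bound on
denominators that is independent of the level.

\begin{theorem}\label{thm:lattice}
For every level \(N=MR\),
\[
        c_{u\circ\pi_E}\Hom_\Q(J_0(N),E')\subseteq
        \bigoplus_{r\mid R}\Z\,\Phi_{r,u}.
\]
In particular, the old homomorphisms are a \(\Z\)-basis when
\(c_{u\circ\pi_E}=1\).
\end{theorem}

The basis statement is \cite[Theorem~1.2]{JeonKwon}. For \(R>1\) and
\(c=c_{u\circ\pi_E}\), the best multiplier obtained in \cite[Section~5]{JeonKwon}
is \(c\prod_{\ell\mid c}\ell^{\lfloor\ord_\ell(R)/2\rfloor}\).

These questions arise from the degree pairing of Derickx and Orli\'c
\cite{DerickxOrlic}, who checked the basis property by computer for strong Weil
curves of positive rank and \(N<408\). The theorems of Jeon and Kwon are used in
\cite{DJKO} to classify \(D\)-elliptic curves \(X_0(N)\). \v{C}esnavi\v{c}ius
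\cite{Cesnavicius} proved \(c_E=1\) for squarefree \(M\), and a recent preprint of
Chi, Liu and Nie \cite{ChiLiuNie} proves it for all \(M\), using the unbounded
denominators theorem. Granting that result, all the divisibilities in Theorem
\ref{thm:main} read \(\deg\pi_E\mid\deg g\). The constant \(c_{u\circ\pi_E}\) can
still exceed \(1\) (Remark \ref{rem:sharp}). Our proofs use no information about
the value of \(c_E\).

The proof in \cite{JeonKwon} starts from the integrality of the \(q\)-expansion
of \(g^*\omega_{E'}\). The differential of the \(r\)-th old map begins with
\(c\,r\,q^r\,dq/q\), so this loses a factor \(r\), even when \(c=1\). Jeon and Kwon
recover it by means of the Fricke involution and a descent on the level, which
involves ramification, fundamental groups and the kernels of degeneracy maps.
We integrate the differential instead. The integral for the \(r\)-th old map
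begins with \(c\,q^r\), so nothing is lost. Such integrals need not have integer
coefficients, but their \emph{leading} coefficients are integers. A congruence
in the style of Gauss's lemma shows that this suffices. The second cusp, the
descent and the old degree matrix are then not needed.

Several ingredients are borrowed. The integrality of a formal parameter in
Lemma \ref{lem:leading} is the argument by which Edixhoven
\cite[Proposition~2]{Edixhoven} and Stevens \cite[Theorem~1.6]{Stevens} showed
that Manin constants are integers. It also appears in \cite{ChiLiuNie}. Our
integrals are formal logarithms, a point of view that goes back to Honda
\cite{Honda}. The plan of bounding denominators in the old basis, and of
deducing divisibility through the dual isogeny and optimality, is that of
\cite{JeonKwon}. The new step is the proof of the denominator bound.

Section \ref{sec:background} lists the classical facts we quote, and Section
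\ref{sec:old} sets up old coordinates. Both theorems are proved in Section
\ref{sec:main}. Section \ref{sec:intermediate}, which is not needed for them,
treats intermediate modular curves.

\section{Notation and background}\label{sec:background}

Curves are smooth, projective and geometrically connected. Curves, abelian
varieties and maps between them are taken over \(\Q\).

\subsection{Jacobians and degeneracy maps}

A nonconstant morphism \(h\) of curves induces maps \(h_*\) and \(h^*\) on
Jacobians, with \(h_*\circ h^*=[\deg h]\). Jacobians are canonically self-dual.
Duality is additive, reverses composition, and exchanges \(h_*\) and \(h^*\). We
identify an elliptic curve with its Jacobian, so that \(\Phi_E=\pi_{E,*}\) and
duality exchanges \(u\) with the dual isogeny \(\widehat u\). If \(j_L\) is the
Abel--Jacobi map of \(X_0(L)\) based at \(\infty\), then \(H\mapsto H\circ j_L\) is
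an isomorphism from \(\Hom_\Q(J_0(L),E')\) onto the group of morphisms
\(X_0(L)\to E'\) sending \(\infty\) to \(0\). See \cite{Milne}.

Whenever \(rL\mid L'\), we write \(\iota_r:X_0(L')\to X_0(L)\) for the morphism
induced by \(\tau\mapsto r\tau\). It preserves \(\infty\), pulls
\(q=e^{2\pi i\tau}\) back to \(q^r\), and satisfies
\(\iota_{r,*}\circ j_{L'}=j_L\circ\iota_r\).

\subsection{Hecke operators}

We use the Eichler--Shimura relation \cite[Chapter~8]{DiamondShurman} and the
theorem of Atkin and Lehner \cite[Theorem~5]{AtkinLehner} in the following
forms.
\begin{enumerate}
\item[(F1)] For a prime \(p\nmid N\), both \(J_0(N)\) and \(E'\) have good reduction
at \(p\). The sum of Frobenius and Verschiebung equals \(T_p\) on the reduction of
\(J_0(N)\), and equals \([a_p]\) on the reduction of \(E'\).
\item[(F2)] A form \(\varphi\in S_2(\Gamma_0(N))\) with \(T_p\varphi=a_p\varphi\) for
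all primes \(p\nmid N\) is a \(\C\)-linear combination of the forms \(f_E(q^r)\),
\(r\mid R\).
\end{enumerate}

\subsection{Integral models}

For (F3), see \cite[proof of Proposition~2]{Edixhoven}; the scheme in question
is the smooth locus of the standard model of \(X_0(L)\). For (F4), see
\cite[Chapter~IV]{Silverman}; one may take \(t=-x/y\) on a global minimal
Weierstrass equation.
\begin{enumerate}
\item[(F3)] For every \(L\), there is a smooth \(\Z\)-scheme \(\mathcal X\) with
generic fiber \(X_0(L)\) such that \(\infty\) extends to a section, along which the
completion of \(\mathcal X\) is \(\Spf\Z[[q]]\).
\item[(F4)] The N\'eron model \(\mathcal E'\) of \(E'\) is separated, and for every
smooth \(\Z\)-scheme \(\mathcal X\), each morphism \(\mathcal X_\Q\to E'\) extends
to \(\mathcal X\to\mathcal E'\). The completion of \(\mathcal E'\) along its zero
section is \(\Spf\Z[[t]]\), and \(\omega_{E'}=\pm(1+O(t))\,dt\).
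\end{enumerate}

\section{Old coordinates}\label{sec:old}

For any level \(L\) and any \(H\in\Hom_\Q(J_0(L),E')\), define
\[
        I(H)=\sum_{n\ge1}\frac{\alpha_n}{n}q^n\in q\Q[[q]],
        \qquad\text{where}\quad
        (H\circ j_L)^*\omega_{E'}=\sum_{n\ge1}\alpha_nq^n\frac{dq}{q}.
\]
At each level \(I\) is additive, because \(\omega_{E'}\) is invariant. It is
injective, because in characteristic zero a nonconstant map has nonzero
differential. Let \(V_r\) denote the substitution \(q\mapsto q^r\). Then
\begin{equation}\label{eq:V}
        I(H\circ\iota_{r,*})=V_rI(H).
\end{equation}
Put \(c=c_{u\circ\pi_E}\) and \(F=I(u\circ\Phi_E)=c\sum a_nq^n/n\). Since \(a_1=1\),
\begin{equation}\label{eq:old}
        I(\Phi_{r,u})=V_rF=c\,q^r+O(q^{r+1}).
\end{equation}

The next two lemmas are standard (compare \cite[Section~3]{JeonKwon}). We
include their proofs.

\begin{lemma}\label{lem:basis}
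The \(\Phi_{r,u}\), \(r\mid R\), are a basis of \(\Hom_\Q(J_0(N),E')\otimes\Q\).
\end{lemma}

\begin{proof}
They are independent by \eqref{eq:old}. Let \(G\in\Hom_\Q(J_0(N),E')\), and let
\(p\nmid N\) be prime. The reduction of \(G\) modulo \(p\) commutes with Frobenius
and Verschiebung, and reduction of homomorphisms is injective. So (F1) gives
\(G\circ T_p=a_pG\). Applying (F2) to the cusp form \(G^*\omega_{E'}\) and
integrating, we get \(I(G)=\sum_{r\mid R}x_rV_rF\) with \(x_r\in\C\). All these
series have rational coefficients and the \(V_rF\) are independent, so
\(x_r\in\Q\). As \(I\) is injective, \(G=\sum x_r\Phi_{r,u}\).
\end{proof}

\begin{lemma}\label{lem:level-M}
One has \(\Hom_\Q(J_0(M),E')=\Z\,(u\circ\Phi_E)\).
\end{lemma}

\begin{proof}
Let \(H:J_0(M)\to E'\). By Lemma \ref{lem:basis} with \(N=M\), some positive
multiple of \(H\) vanishes on \(\ker\Phi_E\). Then \(H(\ker\Phi_E)\) is finite and
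connected, hence zero. So \(H=v\circ\Phi_E\) with \(v\in\Hom_\Q(E,E')=\Z u\).
\end{proof}

\section{The denominator bound and the main theorems}\label{sec:main}

\subsection{Leading coefficients}

We consider all levels at once, and set
\[
        \mathcal L=\bigcup_{L\ge1}I\bigl(\Hom_\Q(J_0(L),E')\bigr)
        \subseteq q\Q[[q]].
\]
By \eqref{eq:V} with \(r=1\), any two elements of \(\mathcal L\) come from a common
level, so \(\mathcal L\) is an additive group. By \eqref{eq:V} again, it is stable
under every \(V_r\). Thus \(\mathcal L\) is a module over the commutative ring
\[
        \mathcal R=\bigoplus_{r\ge1}\Z V_r,\qquad V_rV_s=V_{rs}.
\]
The \emph{leading term} of a nonzero power series is its nonzero term of lowest
degree.

\begin{lemma}\label{lem:leading}
The leading coefficient of every nonzero element of \(\mathcal L\) is an integer.
\end{lemma}

\begin{proof}
Let \(H:J_0(L)\to E'\) be nonzero, and put \(h=H\circ j_L\). By (F3) and (F4), \(h\)
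extends to \(\mathcal X\to\mathcal E'\). The extension carries the section
\(\infty\) to the zero section, since it does so over \(\Q\). Hence
\(h^*t\in q\Z[[q]]\). As \(h\) is nonconstant, \(h^*t\) has a leading term \(aq^m\),
with \(a\in\Z\) and \(m\ge1\). Then \(h^*\omega_{E'}\) begins with
\(\pm maq^{m-1}dq\), so \(I(H)\) begins with \(\pm aq^m\).
\end{proof}

\subsection{The denominator theorem}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let \(G\in\Hom_\Q(J_0(N),E')\). By Lemma \ref{lem:basis},
\[
        \nu G=\sum_{r\mid R}b_r\Phi_{r,u}
\]
for integers \(\nu\ge1\) and \(b_r\) such that no prime divides \(\nu\) and all the
\(b_r\). We must show that \(\nu\mid c\). Let \(\ell^k>1\) be a power of a prime
\(\ell\) with \(\ell^k\mid\nu\), and consider the ideal
\[
        \mathfrak a=\{S\in\mathcal R: SF\in\ell^k\mathcal L\}.
\]
It contains \(\ell^k\), since \(F\in\mathcal L\). It also contains \(B=\sum b_rV_r\),
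since \(BF=\nu I(G)\).

Write \(B=P-\ell Q\), where \(P\ne0\) is the sum of the terms \(b_rV_r\) with
\(\ell\nmid b_r\), and \(Q\in\mathcal R\). Then \(P\equiv\ell Q\pmod{\mathfrak a}\), so
\[
        P^k\equiv\ell^kQ^k\equiv0\pmod{\mathfrak a}.
\]
In other words, \(\ell^{-k}P^kF\in\mathcal L\).

Let \(s\) be the least index with \(\ell\nmid b_s\). Applying \(P\) to a series in
\(q\Q[[q]]\) turns a leading term \(aq^m\) into \(b_saq^{sm}\). So
\(\ell^{-k}P^kF\) has leading coefficient \(c\,b_s^k/\ell^k\). This is an integer by
Lemma \ref{lem:leading}, and therefore \(\ell^k\mid c\). Hence \(\nu\mid c\).
\end{proof}

\subsection{The divisibility theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put \(e=1\) if \(N=M\), and \(e=c_E\) if \(N>M\). Apply Lemma \ref{lem:level-M} in the
first case, and Theorem \ref{thm:lattice} in the second, with target \(E\) and
generator \(\mathrm{id}_E\). This gives integers \(b_r\) such that
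\[
        e\,\widehat u\circ g_*=\sum_{r\mid R}b_r\,\Phi_E\circ\iota_{r,*},
        \qquad\text{or dually}\qquad
        e\,g^*\circ u=\sum_{r\mid R}b_r\,\iota_r^*\circ\pi_E^*.
\]
By Lemma \ref{lem:level-M}, the homomorphism
\(\sum b_r\,g_*\circ\iota_r^*:J_0(M)\to E'\) equals \(m\,u\circ\Phi_E\) for some
\(m\in\Z\). Composing the second identity with \(g_*\), we find
\[
        (e\deg g)\,u=m\,u\circ\Phi_E\circ\pi_E^*=(m\deg\pi_E)\,u.
\]
Thus \(\deg\pi_E\mid e\deg g\). Finally, \(e\mid c_E^{\Omega(N/M)}\) in both cases.
\end{proof}

\begin{remark}\label{rem:sharp}
The multiplier in Theorem \ref{thm:lattice} cannot be lowered in general. For
\(M=19\) and \(N=95\), Jeon and Kwon \cite[Section~4]{JeonKwon} point out a map
\(X_0(95)\to E'\) of degree \(2\), due to Gonz\'alez, for which \(\deg u=3\). It
does not factor through \(u\), so it is not an integral combination of old maps.
Here \(c_E=1\), and \(\widehat u\circ u=[3]\) gives \(c_{u\circ\pi_E}\mid3\). So the
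quotient of \(\Hom_\Q(J_0(95),E')\) by the old lattice has exponent exactly
\(c_{u\circ\pi_E}=3\).
\end{remark}

\section{Intermediate modular curves}\label{sec:intermediate}

Let \(X_1(L)\) denote the model over \(\Q\) that classifies elliptic curves with an
embedding of \(\mu_L\). It is \(\Q\)-isomorphic to the usual model, and its cusp
\(\infty\) is rational. For a subgroup \(\Delta_L\subseteq(\Z/L\Z)^\times\)
containing \(-1\), let \(X_{\Delta_L}(L)\) be the quotient by the corresponding
diamond operators, with Jacobian \(J_{\Delta_L}(L)\).

Let \(N=MR\), and suppose that reduction modulo \(M\) maps \(\Delta_N\) into
\(\Delta_M\). The degeneracy maps \(\iota_r:X_{\Delta_N}(N)\to X_{\Delta_M}(M)\),
\(r\mid R\), are then defined over \(\Q\). This covers the compatible towers of
\cite[Section~5]{JeonKwon}, where the reduction is required to be surjective.
Let \(\pi:X_{\Delta_M}(M)\to E_\Delta\) be the optimal parametrization attached to
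\(f_E\), with \(\pi(\infty)=0\). Let \(u\) now generate \(\Hom_\Q(E_\Delta,E')\), and
define \(c_\pi\) and \(c_{u\circ\pi}\) as in the introduction.

\begin{theorem}\label{thm:intermediate}
One has
\[
        c_{u\circ\pi}\Hom_\Q(J_{\Delta_N}(N),E')\subseteq
        \bigoplus_{r\mid R}\Z\,(u\circ\pi_*\circ\iota_{r,*}),
\]
and \(\deg\pi\mid c_\pi\deg g\) for every nonconstant
\(g:X_{\Delta_N}(N)\to E'\) over \(\Q\). Both constants may be omitted if \(N=M\) and
the two subgroups coincide.
\end{theorem}

\begin{proof}
We first check the analogue of Lemma \ref{lem:basis}. Up to \(\Q\)-isogeny,
\(J_1(N)\) is a product of the \(\Q\)-simple varieties \(A_\varphi\) attached to Galois
orbits of newforms \(\varphi\) of level \(L\mid N\), each taken once for every divisor
of \(N/L\) \cite[Proposition~2.3 and Corollary~4.2]{Ribet}. If \(A_\varphi\) is
isogenous to \(E'\), then \(\varphi=f_E\) by the Eichler--Shimura relation and strong
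multiplicity one. Hence the rank of \(\Hom_\Q(J_1(N),E')\) is the number of
divisors of \(R\). The group \(\Hom_\Q(J_{\Delta_N}(N),E')\) embeds in this one, and
the old homomorphisms are independent by \eqref{eq:old}. So they are a rational
basis. Lemma \ref{lem:level-M} follows as before.

Next, define \(\mathcal L\) using the curves \(X_1(L)\). By pullback, it contains the
integrals arising from all intermediate curves. An open neighborhood of \(\infty\)
in \(X_1(L)\) has a smooth \(\Z\)-model whose completion along \(\infty\) is
\(\Spf\Z[[q]]\) \cite[proof of Lemma~6.1.6]{CES}, and this is all that Lemma
\ref{lem:leading} requires. The proofs of Theorems \ref{thm:lattice} and
\ref{thm:main} now apply unchanged.
\end{proof}

\end{document}
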